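\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathsf D}
\newcommand{\PP}{\mathsf P}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\nS}{\nabla_{\!\Sigma}}
\newcommand{\dS}{\Delta_\Sigma}
\newcommand{\Hess}{\mathrm H}
\newcommand{\HH}{\mathrm H^p_{\beta,\gamma}(\R^d)}
\newcommand{\eps}{\varepsilon}

\title{Symmetry in subcritical Caffarelli-Kohn-Nirenberg inequalities\\ by averaging over great circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the symmetry theorem of Dolbeault, Esteban, Loss and Muratori for subcritical Caffarelli-Kohn-Nirenberg inequalities. It covers the whole optimal range of parameters, including the threshold curve and the critical exponent, and it classifies all nonnegative finite energy solutions of the Euler-Lagrange equation. The starting point is still a \emph{carr\'e du champ} identity, but the two technical parts of the original proof are replaced by elementary arguments. The sharp estimate on the sphere is obtained in all dimensions at once, by averaging Wirtinger's inequality over great circles. The asymptotic analysis of the solution and of its derivatives is replaced by a lower bound and a first order differential inequality for the Dirichlet energy of small balls.
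\end{abstract}

\section{The inequalities and their extremal functions}\label{Sec:Intro}

Let $\|w\|_{q,\gamma}:=\big(\int_{\R^d}|w|^q\,|x|^{-\gamma}\,dx\big)^{1/q}$, and take parameters such that
\begin{equation}\label{parameters}
d\ge2\,,\quad\gamma<d\,,\quad\gamma-2<\beta<\frac{d-2}d\,\gamma\,,\quad1<p\le p_\star:=\frac{d-\gamma}{d-\beta-2}\,.
\end{equation}
Functions are real valued, and $\HH$ is the completion of $C_c^\infty(\R^d\setminus\{0\})$ for the norm whose square is $(p_\star-p)\,\|w\|_{p+1,\gamma}^2+\|\nabla w\|_{2,\beta}^2$. L.~Caffarelli, R.~Kohn and L.~Nirenberg proved in~\cite{CKN} that
\begin{equation}\label{CKN}
\|w\|_{2p,\gamma}\le\mathsf C_{\beta,\gamma,p}\,\|\nabla w\|_{2,\beta}^\vartheta\,\|w\|_{p+1,\gamma}^{1-\vartheta}\quad\forall\,w\in\HH
\end{equation}
holds with a finite best constant $\mathsf C_{\beta,\gamma,p}$, where
\[
\vartheta=\frac{(d-\gamma)\,(p-1)}{p\,\big(d+\beta+2-2\,\gamma-p\,(d-\beta-2)\big)}\in(0,1]\,.
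\]
The case $p=p_\star$, in which $\vartheta=1$, is called \emph{critical}. An \emph{extremal function} is a function $w\neq0$ which turns~\eqref{CKN} into an equality. The natural candidate is
\[
w_\star(x):=\big(1+|x|^{2+\beta-\gamma}\big)^{-1/(p-1)}\,.
\]
Our purpose is to give a simple proof of the following result of J.~Dolbeault, M.~J.~Esteban, M.~Loss and M.~Muratori~\cite{DELM}.

\begin{theorem}\label{Thm:Main}
Let the parameters satisfy~\eqref{parameters} and
\begin{equation}\label{FS}
\beta\le\beta_{\rm FS}(\gamma):=d-2-\sqrt{(d-\gamma)^2-4\,(d-1)}\quad\mbox{if}\quad\gamma<0\,.
\end{equation}
Every extremal function for~\eqref{CKN} has the form $x\mapsto c\,w_\star(\lambda\,x)$ with $c\neq0$ and $\lambda>0$.
\end{theorem}

Under~\eqref{parameters}, extremal functions exist: see~\cite[Proposition~5]{BDMN} if $p<p_\star$ and~\cite{CW} if $p=p_\star$. So the theorem also shows that $w_\star$ is extremal. When~\eqref{FS} fails, $w_\star$ is linearly unstable, hence not extremal~\cite{FS,BDMN}. Neither fact is used below. As in~\cite{DELM}, symmetry is deduced from a rigidity result for the Euler-Lagrange equation
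\begin{equation}\label{EL}
-\,\mathrm{div}\big(|x|^{-\beta}\,\nabla w\big)=|x|^{-\gamma}\,\big(A\,w^{2p-1}-B\,w^p\big)\quad\mbox{in}\quad\mathcal D'(\R^d\setminus\{0\})\,.
\end{equation}

\begin{theorem}\label{Thm:Rigidity}
Let the parameters satisfy~\eqref{parameters} and~\eqref{FS}, and let $A>0$, $B\ge0$. Every nonnegative solution $w\in\HH\setminus\{0\}$ of~\eqref{EL} has the form $x\mapsto c\,w_\star(\lambda\,x)$ with $c$, $\lambda>0$.
\end{theorem}

The statement in~\cite{DELM} has $A=B=1$. We allow $B=0$ in order to include the extremal functions of the critical case, first classified by J.~Dolbeault, M.~J.~Esteban and M.~Loss in~\cite{DEL}.

\medskip We work with the change of variables of~\cite{DEL,DELM}. Set
\[
\alpha:=1+\frac{\beta-\gamma}2\,,\quad n:=\frac{d-\gamma}\alpha\,,\quad\nu:=\frac{2\,p}{p-1}\,.
\]
Then $\alpha\,(n-2)=d-2-\beta$ and $p_\star=\frac n{n-2}$, and our assumptions imply
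\begin{equation}\label{range}
\alpha>0\,,\quad\nu\ge n>d\ge2\,,\quad\alpha^2\le\frac{d-1}{n-1}\,.
\end{equation}
Only the last inequality needs a comment. If $\gamma<0$, it is equivalent to~\eqref{FS}, because $4\,\alpha^2\,(n-1)=(d-\gamma)^2-(d-2-\beta)^2$. If $\gamma\ge0$, it follows from $\alpha\le d/n$ and $(n-1)/n^2<(d-1)/d^2$.

Let $\Sigma$ be $\Sph$ with $\alpha^2$ times its usual metric, that is, a round sphere of radius $\alpha$. We write $\nS$, $\dS$, $\Hess$ and $d\omega$ for its gradient, Laplacian, Hessian and uniform probability measure. On $(0,\infty)\times\Sigma$, with $'=\partial/\partial s$, let
\[
d\mu:=s^{n-1}\,ds\,d\omega\,,\quad\D v:=\Big(v',\frac{\nS v}s\Big)\,,\quad\LL v:=\Div\D v=v''+\frac{n-1}s\,v'+\frac{\dS v}{s^2}\,,
\]
where $-\Div$ is the formal adjoint of $\D$ with respect to $d\mu$. If $w(x)=v(s,\omega)$ with $s=|x|^\alpha$ and $\omega=x/|x|$, then
\[
|x|^{-\gamma}\,dx=\alpha^{-1}\,|\Sph|\,d\mu\quad\mbox{and}\quad|\nabla w|^2\,|x|^{-\beta}\,dx=\alpha\,|\Sph|\,|\D v|^2\,d\mu\,,
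\]
so that~\eqref{EL} becomes $-\,\alpha^2\,\LL v=A\,v^{2p-1}-B\,v^p$.

\medskip The proof in~\cite{DELM} applies the \emph{carr\'e du champ} method of D.~Bakry and M.~\'Emery~\cite{BE} to the pressure $v^{1-p}$, and it has two technical parts. The first is a sharp integral inequality on the sphere~\cite[Section~4.2]{DELM}. It is easy if $d=2$, but for $d\ge3$ it rests on several identities between trace free tensors and on the sign of a discriminant. The same is true of the recent version by E.~Bou Dagher and J.~Dolbeault~\cite[Section~2]{BD}. The second part~\cite[Section~5]{DELM} shows that boundary terms vanish. It uses two Moser iterations, two-sided pointwise bounds, estimates of derivatives up to order three in Emden-Fowler variables, and five refined estimates at the origin. Another route to symmetry was opened by S.~Fan, G.-D.~Li and J.~Zhang~\cite{FLZ}, who treat the critical inequalities by rearrangement. It relies on a new weighted isoperimetric theorem, proved with geometric measure theory, and it concerns extremal functions rather than all solutions.

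We keep the pressure and the decomposition~\eqref{Gamma2} below from~\cite{DEL,DELM}. We arrange the computation as a divergence identity for an auxiliary function $W$, in the tradition of M.~Obata~\cite{Obata} and of B.~Gidas and J.~Spruck~\cite{GS}. G.~Ciraolo and C.~C.~Polvara~\cite{CP} used such a function in the critical weighted case. The closest work in this respect is by G.~Catino, D.~D.~Monticelli and A.~Roncoroni~\cite[Section~2]{CMR}, on subcritical inequalities without weights on complete manifolds with nonnegative Ricci curvature. It contains the counterparts of the zero mean condition~\eqref{mean}, of the identity~\eqref{identity} and of our cut-off argument at infinity.

Two difficulties are absent from~\cite{CMR}: here the curvature term has no sign near the threshold, and the origin is singular. To our knowledge, the way we handle them is new. We show that the inequality on the sphere follows from the case of the circle. Averaging along geodesics is a classical device in geometry (see for instance~\cite{Besse}), and it turns out to preserve the sharp constant. At the origin, we only need the Dirichlet energy of $\{s<r\}$ to be $o(r^2)$, and we get this from C.~B.~Morrey's Dirichlet growth argument~\cite{Morrey}. No pointwise upper bound on $v$ or on its derivatives is needed, either at the origin or at infinity.

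Section~\ref{Sec:Strategy} normalizes the equation and explains the strategy. The theorems are proved in Section~\ref{Sec:BE}, up to the estimates of Section~\ref{Sec:Reg}. The only results taken for granted are the inequalities~\eqref{HS} with non-optimal constants, the Bochner formula and the Poincar\'e inequality on a round sphere, interior elliptic regularity and the strong maximum principle~\cite{GT}.

\section{The pressure variable and the strategy of the proof}\label{Sec:Strategy}

Let $w$ be as in Theorem~\ref{Thm:Rigidity}. After multiplying $v$ by a positive constant, we have
\begin{equation}\label{eqv}
-\,\LL v=f(v):=\frac{\nu-2}2\,\Big(\frac\nu2\,v^{2p-1}-b\,v^p\Big)
\end{equation}
for some $b\ge0$. Integrals with no specified domain are taken over $(0,\infty)\times\Sigma$, the norm of $\mathrm L^q(d\mu)$ is $\|\cdot\|_q$, and $C$ stands for constants which may depend on $v$. Hardy's inequality and the case $p=p_\star$ of~\eqref{CKN} state that, for $z$ smooth with compact support in $(0,\infty)\times\Sigma$,
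\begin{equation}\label{HS}
\|z/s\|_2+\|z\|_{2p_\star}\le C\,\|\D z\|_2\,.
\end{equation}
By~\eqref{CKN},~\eqref{HS} and density, we know that
\[
|\D v|\,,\ v/s\in\mathrm L^2(d\mu)\quad\mbox{and}\quad v\in\mathrm L^{2p}(d\mu)\cap\mathrm L^{2p_\star}(d\mu)\,.
\]

For $0<\eps<1/2$, let $\eta_\eps(s)$ be the continuous function which equals $1$ on $[2\eps,1/\eps]$, vanishes outside $[\eps,2/\eps]$, and is affine on the two remaining intervals. We have $|\eta_\eps'|\le2/s$, while $\eta_\eps\uparrow1$ and $\eta_\eps'\to0$ pointwise as $\eps\downarrow0$. By considering $\eta_\eps\,z$, we see that~\eqref{HS} holds as soon as $|\D z|$ and $z/s$ are in $\mathrm L^2(d\mu)$. Moreover,
\begin{equation}\label{weak}
\int\D v\cdot\D\phi\,d\mu=\int f(v)\,\phi\,d\mu\quad\mbox{if}\quad0\le\phi\le C\,v\quad\mbox{and}\quad|\D\phi|\in\mathrm L^2(d\mu)\,.
\end{equation}
To see this, test~\eqref{eqv} with $\eta_\eps\,\phi$. The term containing $b$ passes to the limit by monotone convergence, and the others by dominated convergence, since $|v'|\,v/s$ is integrable. The choice $\phi=v$ shows in particular that $b\,v^{p+1}$ is integrable.

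Lemma~\ref{Lem:Reg}, which uses only these facts, shows that $v$ is smooth and positive on $(0,\infty)\times\Sigma$. We can therefore define the \emph{pressure} and the auxiliary function
\[
\PP:=v^{1-p}\quad\mbox{and}\quad W:=\frac{1+|\D\PP|^2}{2\,\PP}\,.
\]
Since $v=\PP^{1-\nu/2}$, we have
\begin{equation}\label{dictionary}
v^{2p}=\PP^{-\nu}\,,\quad v^{p+1}=\PP^{1-\nu}\,,\quad|\D v|^2=\tfrac14\,(\nu-2)^2\,\PP^{-\nu}\,|\D\PP|^2
\end{equation}
and $-\,\LL v=\frac{\nu-2}2\,\PP^{-\nu/2}\,\big(\LL\PP-\frac\nu2\,|\D\PP|^2/\PP\big)$. Hence~\eqref{eqv} amounts to $\LL\PP=\nu\,W-b$.

\begin{lemma}\label{Lem:Pohozaev}
After replacing $v$ by $\lambda^{1/(p-1)}\,v(\lambda\,s,\omega)$ for a suitable $\lambda>0$, we have $b=\nu-n$, that is,
\begin{equation}\label{eqP}
\LL\PP=n\,W+(\nu-n)\,(W-1)\,.
\end{equation}
The function $(\nu-n)\,(W-1)\,\PP^{1-\nu}$ is then integrable, and
\begin{equation}\label{mean}
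\int(\nu-n)\,(W-1)\,\PP^{1-\nu}\,d\mu=0\,.
\end{equation}
\end{lemma}

\begin{proof}
This is Pohozaev's argument~\cite{Poh}. Let $F(v):=\frac14\,(\nu-2)^2\,\big(\frac12\,v^{2p}-\frac b{\nu-1}\,v^{p+1}\big)$, which is a primitive of $f$. From $\D(s\,v')\cdot\D v=|\D v|^2+\frac s2\,(|\D v|^2)'$ we get
\[
\Div\Big(s\,v'\,\D v+\big(F(v)-\tfrac12\,|\D v|^2\big)\,(s,0)\Big)=n\,F(v)-\tfrac{n-2}2\,|\D v|^2\,.
\]
The vector field divided by $s$ is integrable. Testing with $\eta_\eps$ thus shows that the right-hand side has integral zero. Consider the finite quantities
\[
\mathcal I:=\int\PP^{-\nu}\,|\D\PP|^2\,d\mu>0\,,\quad\mathcal M:=\int\PP^{-\nu}\,d\mu\,,\quad\mathcal E:=\int b\,\PP^{1-\nu}\,d\mu\,.
\]
The identity just obtained and~\eqref{weak} with $\phi=v$ read
\[
(n-2)\,\mathcal I=n\,\mathcal M-\tfrac{2\,n}{\nu-1}\,\mathcal E\quad\mbox{and}\quad(\nu-2)\,\mathcal I=\nu\,\mathcal M-2\,\mathcal E\,,
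\]
and they imply
\[
(\nu-n)\,\mathcal I=\tfrac n{\nu-1}\,\mathcal E\quad\mbox{and}\quad(\nu-n)\,(\mathcal I+\mathcal M)=2\,\mathcal E\,.
\]
By the first relation, $b=0$ if and only if $\nu=n$. The scaling in the statement preserves~\eqref{eqv} with $b$ changed into $\lambda\,b$, so we can achieve $b=\nu-n$. The second relation, written for the rescaled function, is then~\eqref{mean}, because $\mathcal I+\mathcal M=2\int W\,\PP^{1-\nu}\,d\mu$.
\end{proof}

We keep this normalization from now on. The model solution is $\PP=\frac12\,(1+s^2)$, for which $W=1$. We shall write $\Div(\PP^{2-\nu}\,\D W)$ as the sum of some squares, of an angular term whose integral on each sphere is nonnegative, and of the integrand of~\eqref{mean}. An integration against the radial function $\eta_\eps^2$ will then force the squares to vanish.

\section{Great circles and the carr\'e du champ computation}\label{Sec:BE}

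\subsection{First step: from the circle to the sphere}

We denote by $\|\Hess\PP\|$ the Hilbert-Schmidt norm of the Hessian on $\Sigma$.

\begin{lemma}\label{Lem:Sphere}
For any $q>0$ and any smooth positive function $\PP$ on $\Sigma$,
\[
\int_\Sigma\Big(\|\Hess\PP\|^2-\frac{|\nS\PP|^2}{\alpha^2}\Big)\,\PP^{-q}\,d\omega\ge\frac{q\,(q+4)}{12\,(d-1)}\int_\Sigma|\nS\PP|^4\,\PP^{-q-2}\,d\omega\,.
\]
\end{lemma}

\begin{proof}
All terms scale like $\alpha^{-4}$, so we may take $\alpha=1$. We begin on the circle, with the computation made for $d=2$ in~\cite{DEL,DELM}. Let $g(t)$ be smooth, positive and $2\pi$-periodic. The function $y:=g^{-q/2}\,\dot g$ is the derivative of a periodic function, so it has mean zero and Wirtinger's inequality gives $\int\dot y^2\ge\int y^2$, with integrals over a period. We have
\[
\dot y^2=\ddot g^2\,g^{-q}-q\,\ddot g\,\dot g^2\,g^{-q-1}+\tfrac{q^2}4\,\dot g^4\,g^{-q-2}\quad\mbox{and}\quad\int\ddot g\,\dot g^2\,g^{-q-1}=\tfrac{q+1}3\int\dot g^4\,g^{-q-2}\,,
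\]
and therefore
\begin{equation}\label{circle}
\int_0^{2\pi}\big(\ddot g^2-\dot g^2\big)\,g^{-q}\,dt\ge\frac{q\,(q+4)}{12}\int_0^{2\pi}\dot g^4\,g^{-q-2}\,dt\,.
\end{equation}

Given an orthonormal pair $(\omega,e)$ in $\R^d$, we apply~\eqref{circle} to $g(t)=\PP(\omega_t)$, where $\omega_t:=\omega\cos t+e\sin t$. Since this curve is a geodesic, $\dot g=\nS\PP\cdot\dot\omega_t$ and $\ddot g=\Hess\PP(\dot\omega_t,\dot\omega_t)$. Next we integrate with respect to the unique $\mathrm O(d)$-invariant probability measure on orthonormal pairs. For each $t$, the map $(\omega,e)\mapsto(\omega_t,\dot\omega_t)$ commutes with $\mathrm O(d)$, so it preserves this measure. Hence all values of $t$ give the same contribution, and
\[
\int_\Sigma\big\langle\Hess\PP(e,e)^2-(\nS\PP\cdot e)^2\big\rangle\,\PP^{-q}\,d\omega\ge\frac{q\,(q+4)}{12}\int_\Sigma\big\langle(\nS\PP\cdot e)^4\big\rangle\,\PP^{-q-2}\,d\omega\,,
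\]
where $\langle\cdot\rangle$ is the average over the unit vectors $e$ tangent to $\Sigma$ at $\omega$. The result follows from $\langle(\nS\PP\cdot e)^2\rangle=|\nS\PP|^2/(d-1)$ and from the Cauchy-Schwarz inequalities
\[
\big\langle\Hess\PP(e,e)^2\big\rangle\le\big\langle|(\Hess\PP)\,e|^2\big\rangle=\frac{\|\Hess\PP\|^2}{d-1}\,,\qquad\big\langle(\nS\PP\cdot e)^4\big\rangle\ge\frac{|\nS\PP|^4}{(d-1)^2}\,.\qedhere
\]
\end{proof}

The angular term that we have to control is
\[
\mathsf k[\PP]:=\|\Hess\PP\|^2-\frac{(\dS\PP)^2}{n-1}+\Big(\frac{d-2}{\alpha^2}-(n-2)\Big)\,|\nS\PP|^2\,.
\]
The next statement is the only place where the exact value of the threshold matters.

\begin{corollary}\label{Cor:Sphere}
Under~\eqref{range}, there is a constant $c_0>0$ such that, for any smooth $\PP>0$ on $\Sigma$,
\[
\int_\Sigma\mathsf k[\PP]\,\PP^{1-\nu}\,d\omega\ge c_0\int_\Sigma|\nS\PP|^4\,\PP^{-1-\nu}\,d\omega\,.
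\]
\end{corollary}

\begin{proof}
We have $(\dS\PP)^2\le(d-1)\,\|\Hess\PP\|^2$, and $\alpha^2\le\frac{d-1}{n-1}$ means that $d-2-(n-2)\,\alpha^2\ge-\frac{n-d}{n-1}$. Thus
\[
\mathsf k[\PP]\ge\frac{n-d}{n-1}\,\Big(\|\Hess\PP\|^2-\frac{|\nS\PP|^2}{\alpha^2}\Big)
\]
at every point, and we apply Lemma~\ref{Lem:Sphere} with $q=\nu-1$.
\end{proof}

\subsection{Second step: a divergence identity}

We return to the pressure of our solution and set
\[
Y:=\frac{\nS\PP}s\,,\quad T:=\frac{\PP'}s+\frac{\dS\PP}{(n-1)\,s^2}\,,\quad\mathcal S:=(\PP''-W)^2+(n-1)\,(T-W)^2+2\,|Y'|^2\,,
\]
so that $\D\PP=(\PP',Y)$ and $\LL\PP=\PP''+(n-1)\,T$.

\begin{lemma}\label{Lem:Identity}
A smooth positive solution $\PP$ of~\eqref{eqP} satisfies $|\PP\,W'|^2\le\mathcal S\,|\D\PP|^2$ and
\begin{equation}\label{identity}
\Div\big(\PP^{2-\nu}\,\D W\big)=\Big(\mathcal S+\frac{\mathsf k[\PP]}{s^4}+(\nu-n)\,W\,(W-1)\Big)\,\PP^{1-\nu}\,.
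\end{equation}
\end{lemma}

\begin{proof}
Differentiating $2\,\PP\,W=1+|\D\PP|^2$ in $s$ gives $\PP\,W'=(\PP''-W)\,\PP'+Y'\cdot Y$, which proves the inequality. Applying $\LL$ to the same relation and using $\D\LL\PP=\nu\,\D W$, we find
\begin{equation}\label{LW}
\PP^{\nu-1}\,\Div\big(\PP^{2-\nu}\,\D W\big)=\PP\,\LL W+(2-\nu)\,\D\PP\cdot\D W=\mathcal A-W\,\LL\PP\,,
\end{equation}
where $\mathcal A:=\frac12\,\LL|\D\PP|^2-\D\PP\cdot\D\LL\PP$. The Bochner formula on $\Sigma$ is
\[
\tfrac12\,\dS|\nS\PP|^2-\nS\PP\cdot\nS\dS\PP=\|\Hess\PP\|^2+\tfrac{d-2}{\alpha^2}\,|\nS\PP|^2\,.
\]
With $\nS\PP=s\,Y$, the radial and angular components of $\D\PP$ contribute to $\mathcal A$ the terms
\begin{align*}
\tfrac12\,\LL(\PP'^2)-\PP'\,(\LL\PP)'&=\PP''^2+\Big|Y'+\frac Ys\Big|^2+\frac{n-1}{s^2}\,\PP'^2+\frac2{s^3}\,\PP'\,\dS\PP\,,\\
\tfrac12\,\LL|Y|^2-\frac Ys\cdot\nS\LL\PP&=|Y'|^2-\frac2s\,Y\cdot Y'-\frac{n-1}{s^2}\,|Y|^2+\frac1{s^4}\,\Big(\|\Hess\PP\|^2+\frac{d-2}{\alpha^2}\,|\nS\PP|^2\Big)\,.
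\end{align*}
Their sum is
\begin{equation}\label{Gamma2}
\mathcal A=\PP''^2+(n-1)\,T^2+2\,|Y'|^2+\frac{\mathsf k[\PP]}{s^4}\,.
\end{equation}
Expanding the squares in $\mathcal S$, we deduce that $\mathcal A-W\,\LL\PP=\mathcal S+s^{-4}\,\mathsf k[\PP]+W\,(\LL\PP-n\,W)$. Together with~\eqref{eqP} and~\eqref{LW}, this is~\eqref{identity}.
\end{proof}

\subsection{Third step: integration and conclusion}

\begin{proof}[Proof of Theorem~\ref{Thm:Rigidity}]
We multiply~\eqref{identity} by $\eta_\eps^2$, which has compact support, and integrate. By Lemma~\ref{Lem:Identity}, the left-hand side gives
\[
-\,2\int\eta_\eps\,\eta_\eps'\,\PP^{2-\nu}\,W'\,d\mu\le\frac12\int\eta_\eps^2\,\mathcal S\,\PP^{1-\nu}\,d\mu+2\int|\eta_\eps'|^2\,|\D\PP|^2\,\PP^{1-\nu}\,d\mu\,.
\]
On the right-hand side we use $W\,(W-1)\ge W-1$ and, since $\eta_\eps$ is radial, Corollary~\ref{Cor:Sphere} for each $s$. This yields
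\begin{multline*}
\int\eta_\eps^2\,\Big(\frac{\mathcal S}2+c_0\,\frac{|\nS\PP|^4}{s^4\,\PP^2}\Big)\,\PP^{1-\nu}\,d\mu\\
\le2\int|\eta_\eps'|^2\,|\D\PP|^2\,\PP^{1-\nu}\,d\mu-\int\eta_\eps^2\,(\nu-n)\,(W-1)\,\PP^{1-\nu}\,d\mu\,.
\end{multline*}
As $\eps\to0$, the last two integrals tend to $0$, by Proposition~\ref{Prop:Cutoff} below and by Lemma~\ref{Lem:Pohozaev} respectively. Hence $\nS\PP\equiv0$ and $\mathcal S\equiv0$. So $\PP$ is radial and $\PP''=W=T=\PP'/s$, which gives $\PP=a_0+a_1\,s^2$ with $2\,a_1=W>0$. The definition of $W$ then gives $4\,a_0\,a_1=1$, so that $a_0>0$. Since $v=\PP^{-1/(p-1)}$ and $s^2=|x|^{2+\beta-\gamma}$, the function $w$ has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
If $w$ is extremal, so is $|w|$. Taking variations in $C_c^\infty(\R^d\setminus\{0\})$, we see that $|w|$ solves~\eqref{EL} with
\[
A=\frac{\|\nabla w\|_{2,\beta}^2}{\vartheta\,\|w\|_{2p,\gamma}^{2p}}\quad\mbox{and}\quad B=\frac{(1-\vartheta)\,\|\nabla w\|_{2,\beta}^2}{\vartheta\,\|w\|_{p+1,\gamma}^{p+1}}\,,
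\]
where $B=0$ if $p=p_\star$. By Theorem~\ref{Thm:Rigidity}, $|w(x)|=c\,w_\star(\lambda\,x)$. The function $w/|w|$ is then locally in $\mathrm H^1$ on the connected set $\R^d\setminus\{0\}$ and takes only the values $\pm1$, so it is constant.
\end{proof}

\section{Regularity and control of the cut-off}\label{Sec:Reg}

We still have to show that $v$ is smooth and positive, and to establish the following limit.

\begin{proposition}\label{Prop:Cutoff}
Under~\eqref{range}, for $v$ normalized as in Lemma~\ref{Lem:Pohozaev},
\[
\lim_{\eps\to0}\int|\eta_\eps'|^2\,|\D\PP|^2\,\PP^{1-\nu}\,d\mu=0\,.
\]
\end{proposition}

By~\eqref{dictionary}, the integrand is a multiple of $|\eta_\eps'|^2\,\PP\,|\D v|^2$. We bound $\PP$ in Lemma~\ref{Lem:Lower} and the energy near the origin in Lemma~\ref{Lem:Morrey}. We start with the truncation argument of H.~Brezis and T.~Kato~\cite{BK}. It applies to~\eqref{eqv} for any $b\ge0$, and no iteration is required.

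\begin{lemma}\label{Lem:Reg}
The function $v$ belongs to $\mathrm L^q(d\mu)$ for all $q\in[2p_\star,\infty)$. It is smooth and positive on $(0,\infty)\times\Sigma$.
\end{lemma}

\begin{proof}
Fix $k>0$. For $t>0$, let $z:=v\,\min(v,t)^k$ and $\phi:=v\,\min(v,t)^{2k}$, so that $|\D z|^2\le(k+1)\,\D v\cdot\D\phi$. We use~\eqref{HS} and~\eqref{weak}, then H\"older's inequality and $n\,(p-1)\le2\,p_\star$. For any $\ell\ge1$, we get
\[
\|z\|_{2p_\star}^2\le C\int v^{2p-2}\,z^2\,d\mu\le C\,\ell^{2k}\int v^{2p}\,d\mu+C\,\Big(\int_{\{v>\ell\}}v^{2p_\star}\,d\mu\Big)^{2/n}\,\|z\|_{2p_\star}^2\,,
\]
with $C$ independent of $t$ and $\ell$. We fix $\ell$ so large that the last term can be absorbed by the left-hand side, which is finite. Letting $t\to\infty$ shows that $v^{k+1}\in\mathrm L^{2p_\star}(d\mu)$.

Thus $f(v)$ is locally in $\mathrm L^q$ for all finite $q$, and interior $\mathrm W^{2,q}$ and Schauder regularity give $v\in C^2$. Since $-\,\LL v+\frac{\nu-2}2\,b\,v^{p-1}\,v\ge0$ and $v\not\equiv0$, the strong maximum principle gives $v>0$. As $f$ is smooth on $(0,\infty)$, $v$ is smooth.
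\end{proof}

In the next lemma, the barrier at infinity is the one used in~\cite{DELM,CMR}.

\begin{lemma}\label{Lem:Lower}
We have $\PP\le C\,(1+s^2)$.
\end{lemma}

\begin{proof}
With $\kappa:=\frac12\,(\nu-2)\,(\nu-n)\ge0$, Equation~\eqref{eqv} gives $\LL v<\kappa\,v^p$. Choose $\delta\in(0,1]$ such that $\delta\le\min_\Sigma v(1,\cdot)$ and $\kappa\,\delta^{p-1}\le n$. For $\tau>0$, consider the two functions
\[
h=\delta\,s^{2-\nu}\quad\mbox{on}\quad\{s\ge1\}\,,\qquad h=\tfrac\delta2\,(1+s^2)-\tau\,s^{2-n}\quad\mbox{on}\quad\{s\le1\}\,.
\]
They satisfy $\LL h=2\,\kappa\,\delta\,s^{-\nu}$ and $\LL h=n\,\delta$ respectively, so that $\LL h\ge\kappa\,h_+^p$ in both cases. Moreover, $h\le v$ at $s=1$, and $\limsup h\le0$ at the other end. If $h-v$ were positive somewhere, it would have a positive interior maximum, at which $0\ge\LL(h-v)>\kappa\,(h^p-v^p)\ge0$. This is impossible, so $v\ge h$. Letting $\tau\to0$, we obtain $v\ge\frac\delta2\,\min(1,s^{2-\nu})$, and we recall that $\PP=v^{-2/(\nu-2)}$.
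\end{proof}

\begin{lemma}\label{Lem:Morrey}
The energy $J(r):=\int_{\{s<r\}}|\D v|^2\,d\mu$ is $o(r^2)$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $0<r\le1$ and $\bar v(r):=\int_\Sigma v(r,\omega)\,d\omega$. By the Cauchy-Schwarz inequality,
\[
\bar v(r)\le\bar v(1)+\|v'\|_2\,\Big(\int_r^1s^{1-n}\,ds\Big)^{1/2}\le C\,r^{1-n/2}\,.
\]
We multiply~\eqref{eqv} by $\eta_\eps\,(v-\bar v(r))$, integrate on $\{s<r\}$ and let $\eps\to0$. The term containing $\eta_\eps'$ disappears because $v'$, $v/s$ and $1/s$ are square integrable on $\{s<r\}$. We are left with
\[
J(r)=r^{n-1}\int_\Sigma\big(v(r,\omega)-\bar v(r)\big)\,v'(r,\omega)\,d\omega+\int_{\{s<r\}}\big(v-\bar v(r)\big)\,f(v)\,d\mu\,.
\]
The first positive eigenvalue of $-\dS$ is $(d-1)/\alpha^2$, which is at least $n-1$ by~\eqref{range}. By the Poincar\'e inequality, the first term is therefore at most
\[
\frac{r^n}{\sqrt{n-1}}\,\Big(\int_\Sigma\frac{|\nS v|^2}{r^2}\,d\omega\Big)^{1/2}\Big(\int_\Sigma v'^2\,d\omega\Big)^{1/2}\le\frac{r\,J'(r)}{2\,\sqrt{n-1}}\,.
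\]
Since $f$ is bounded from below on $[0,\infty)$, the second term is at most
\[
C\int_{\{s<r\}}v^{2p}\,d\mu+C\,\bar v(r)\,r^n\le C\,r^{1+n/2}\,,
\]
by H\"older's inequality and Lemma~\ref{Lem:Reg} with $q=4\,p\,p_\star$. As $n>2$, we can choose $\sigma$ such that $2<\sigma<\min\big(2\,\sqrt{n-1},1+\frac n2\big)$. Then $\sigma\,J\le r\,J'+C\,r^{1+n/2}$, that is,
\[
\big(r^{-\sigma}\,J\big)'\ge-\,C\,r^{n/2-\sigma}\,.
\]
The right-hand side is integrable on $(0,1)$. An integration from $r$ to $1$ gives $J(r)\le C\,r^\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Cutoff}]
By~\eqref{dictionary} and Lemma~\ref{Lem:Lower},
\[
\int|\eta_\eps'|^2\,|\D\PP|^2\,\PP^{1-\nu}\,d\mu\le\frac C{\eps^2}\,J(2\,\eps)+C\int_{\{s>1/\eps\}}|\D v|^2\,d\mu\,.
\]
The first term tends to $0$ by Lemma~\ref{Lem:Morrey}, and the second because $|\D v|\in\mathrm L^2(d\mu)$.
\end{proof}

\end{document}
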